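# Optimal Clifford Initial States for Two-Local Hamiltonians

Claude

*Autonomous unpublished manuscript*

## Abstract

A variational quantum algorithm can be started from a classically chosen Clifford state. Bhattacharyya and Ravi showed that the best such state can be found in polynomial time for ferromagnetic transverse field Ising Hamiltonians, and left Heisenberg Hamiltonians open.

We extend their theorem to a dichotomy for every two-local qubit model whose couplings and fields come from a fixed finite list, with independent nonnegative strengths. Either one explicit linear program gives the optimal Clifford energy on every graph, and leads to an optimal state, or that energy is NP-hard to approximate within some constant factor. The optimization is over all Clifford states, including entangled ones. We then find the exact boundary for the XYZ model, with and without a transverse field. The tractable side contains models whose optimal states are entangled and whose anticommutation graphs are not perfect.

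## I. Introduction

Circuit evaluations on current quantum hardware are noisy and costly, so variational algorithms benefit from good classical starting points. CAFQA [1] searches heuristically for such a point among Clifford states, whose energies can be computed efficiently [2]. Bhattacharyya and Ravi [3] made this search exact for the ferromagnetic transverse field Ising model on any graph, using submodular minimization. They suggested that the problem for general Heisenberg couplings might be NP-hard.

Later work found other solvable cases. Sun, Cheng and Zhang [4] gave a linear-time algorithm in one dimension. Macêdo et al. [5] reduced the problem to a maximum weight independent set in the anticommutation graph, under independence assumptions on the terms. Liu et al. [6] obtained polynomial time when that graph is perfect and commuting terms satisfy no product relations. These are sufficient conditions only. Complete classifications are known for true ground energies [7], product state energies [8], and overlaps with stabilizer product states [9]. We know of none for the energy over all Clifford states.

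Our main result, Theorem IV.2, gives such a classification. Unless P = NP, a single algorithm solves every model in our setting that can be solved in polynomial time at all. Theorem V.1 gives an explicit tractable family that contains the one in [3] and violates both conditions of [6]. Theorem V.2 answers the Heisenberg question of [3] on weighted graphs.

The form of the dichotomy follows Thapper and Živný [10], who showed that every finite-valued constraint language is either solved by its basic linear program or NP-hard. Their theorem does not apply directly, because an entangled qubit must also choose a partner, so its set of states is not fixed. We adapt the use of cores and constants from that theory, along with the correspondence between linear programs and graph lifts [11].

## II. Background

By the variational principle, the energy of any state bounds the ground energy from above. As in [3], we seek the best such bound from a Clifford (stabilizer) state.

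Write $\sigma_u=(X_u,Y_u,Z_u)^\top$. An *interaction set* consists of a finite set $\mathcal T$ of rational $3\times3$ matrices and a finite set $\mathcal F$ of rational 3-vectors. A coupling may be applied in either direction, so we take $\mathcal T$ closed under transposition. An *instance* $I$ is a simple graph with a Hamiltonian

$$H_I=-\sum_{e=(u,v)}\sigma_u^\top T_e\,\sigma_v-\sum_u f_u\cdot\sigma_u ,$$

where each $T_e$ is a nonnegative rational combination of $\mathcal T$ and each $f_u$ is one of $\mathcal F$. The model of [3] has $\mathcal T=\{\hat z\hat z^\top\}$ and $\mathcal F=\{\hat x\}$.

We use the following terms.

- $|I|$ is the sum of all coefficients in these combinations.
- $\mathrm{OPT}(I)=-\min_\varphi\langle\varphi|H_I|\varphi\rangle$, with the minimum taken over Clifford states.
- A class of instances is *tractable* if an optimal Clifford state can be found in polynomial time.
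- A class is *hard* if, for some $\varepsilon>0$, estimating $\mathrm{OPT}(I)$ within $\varepsilon|I|$ is NP-hard.

Constants may depend on the interaction set. Since $0\le \mathrm{OPT}(I)=O(|I|)$, a hard class has no polynomial-time approximation scheme unless P = NP.

## III. Mathematical Prerequisites

### A. Graph Theory

**Definition III.1.** A *$k$-lift* of an instance replaces each vertex by a *fiber* of $k$ copies, and each edge by a perfect matching between the two fibers. Copies inherit their fields and couplings.

**Theorem III.2** (Balinski; see [12, Ch. 30]). At an extreme point of the fractional matching polytope $\{m\ge0:\sum_{e\ni u}m_e\le1\text{ for all }u\}$, the support of $m$ is a vertex-disjoint union of edges with $m_e=1$ and odd cycles with $m_e=1/2$.

**Theorem III.3** [13]. For some $\delta>0$, it is NP-hard to estimate the maximum cut of an $n$-vertex graph of maximum degree three within $\delta n$.

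### B. Stabilizer States

In a stabilizer state, a Hermitian Pauli operator $Q$ has expectation $\pm1$ if $\pm Q$ is a stabilizer, and $0$ otherwise [2]. The one-qubit stabilizer states have Bloch vectors in $D=\{\pm\hat x,\pm\hat y,\pm\hat z\}$. We call these vectors *labels*.

A *Bell pair* is any of the 24 maximally entangled two-qubit stabilizer states. Their Bloch vectors are zero, and their correlation matrices are the signed permutation matrices of determinant $-1$. Let $\beta(T)\ge 0$ be the largest expectation of $\sigma_1^\top T\sigma_2$ in a Bell pair, and put $\beta_e=\beta(T_e)$. For diagonal $T$, a diagonal correlation matrix is optimal, which gives

$$\beta(\mathrm{diag}(J_x,J_y,J_z))=J_z+|J_x-J_y|\qquad\text{if }J_z\ge|J_x|,|J_y|.\tag{1}$$

**Definition III.4.** A *configuration* is a matching $M$ together with a label $b_u\in D$ at each vertex not covered by $M$. Covered vertices have $b_u=0$. Its *value* is

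$$\sum_u f_u\cdot b_u+\sum_{e=(u,v)}b_u^\top T_eb_v+\sum_{e\in M}\beta_e .\tag{2}$$

States built from matchings have served as an approximate ansatz for Heisenberg models [14]. Among Clifford states they lose nothing.

**Lemma III.5.** $\mathrm{OPT}(I)$ is the largest value of a configuration.

*Proof.* Placing the best Bell pair on each edge of $M$ turns a configuration into a Clifford state whose energy is minus its value.

Conversely, fix a Clifford state and consider its stabilizers of weight at most two. Suppose two of them act on a qubit $u$ by different nonidentity Paulis. Since they commute, they have a common support $\{u,v\}$ and also differ on $v$. They therefore stabilize a Bell pair, which factors out of the state.

Remove all such pairs. On each remaining qubit $u$, these stabilizers act as the identity or as one fixed Pauli $P_u$. Measure every $P_u$. A Pauli of weight at most two that commutes with all the measurements keeps its average expectation. Any other such Pauli has expectation zero both before and after. So some outcome, which is a product of Bell pairs and one-qubit stabilizer states, has no larger energy.

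Finally, a Bell pair on a non-edge can be replaced by two independent uniform labels without changing the expected energy. ∎

## IV. Two-Local Hamiltonians

The *states* of a vertex $u$ are the six labels and the edges at $u$. An edge state has Bloch vector $0$. The states at the ends of an edge $e$ are *consistent* if both or neither equal $e$. Configurations are exactly the assignments of states that are consistent on every edge.

**Definition IV.1.** A *solution* consists of a distribution $\nu_u$ on the states of each vertex and, for each edge $e=(u,v)$, a distribution $\mu_e$ on consistent pairs with marginals $\nu_u,\nu_v$. Put $m_e=\nu_u(e)=\nu_v(e)$. The value of the solution is

$$\sum_u\mathbb E_{\nu_u}[f_u\cdot b_u]+\sum_e\mathbb E_{\mu_e}[b_u^\top T_eb_v]+\sum_e\beta_em_e ,$$

and $\mathrm{LP}(I)$ is the largest value of a solution.

This is a linear program of polynomial size, and $\mathrm{LP}\ge\mathrm{OPT}$. Any family $\nu$ with $\nu_u(e)=\nu_v(e)$ on every edge extends to a solution.

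**Theorem IV.2.** For every interaction set, one of the following holds.

1. $\mathrm{LP}(I)=\mathrm{OPT}(I)$ for every instance, and the algorithm of Appendix A finds an optimal Clifford state in polynomial time.
2. The instances are hard.

In particular, a single instance with $\mathrm{LP}(I)>\mathrm{OPT}(I)$ proves hardness.

The theorem follows from the lemmas below. We first enlarge the class of instances without changing its complexity. We then show that symmetry breaking in an optimum causes hardness, and that a gap between LP and OPT forces symmetry breaking.

For $K\subseteq D\cup\{0\}$, a *$K$-configuration* or *$K$-solution* is one that uses only Bloch vectors in $K$. The corresponding optima are $\mathrm{OPT}_K$ and $\mathrm{LP}_K$.

**Lemma IV.3.** A $K$-configuration of value $V$ on a $k$-lift gives a $K$-solution of value $V/k$. Every rational $K$-solution arises in this way.

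*Proof.* In one direction, take the empirical distributions over the copies of each vertex and edge. In the other, let $k$ be a common denominator. Give state $\ell$ to $k\nu_u(\ell)$ copies of $u$. For each edge, match the two fibers so that each pair $(\ell,\ell')$ occurs $k\mu_e(\ell,\ell')$ times. ∎

### A. Blocks and Pinned Fields

In a *blocked* instance, the vertices are partitioned into blocks, and $M$ may contain only edges inside blocks. OPT denotes the largest value (2) under this restriction. An ordinary instance has one block.

**Lemma IV.4.** If blocked instances are hard, so are ordinary ones.

*Proof.* Given a blocked instance $I$, take $R$ copies of each block and multiply their internal coefficients by $R$. For each edge between blocks, join all $R^2$ pairs of copies of its ends by the original coupling. The resulting ordinary instance $I'$ has $|I'|=R^2|I|$ and $\mathrm{OPT}(I')\ge R^2\,\mathrm{OPT}(I)$.

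A configuration of $I'$ matches at most $R$ copies of each edge between blocks. Replacing these pairs by independent uniform labels loses $O(R|I|)$ in expectation. Now choose one copy of each block independently and uniformly. This gives a configuration of $I$ with $1/R^2$ times the remaining value in expectation. Hence

$$\mathrm{OPT}(I')/R^2\le\mathrm{OPT}(I)+O(|I|/R).$$

Take $R$ to be a large constant. ∎

Call $K$ *sufficient* if $\mathrm{OPT}_K=\mathrm{OPT}$ on every blocked instance. From now on, fix an inclusion-minimal sufficient $K$ and put

$$\mathcal F^*=\mathcal F\cup\{Tc:T\in\mathcal T,\ c\in K\}.$$

A *pinned* instance is a blocked instance over $(\mathcal T,\mathcal F^*)$. Its additional fields are those produced by frozen neighbors.

**Lemma IV.5.**

1. $\mathrm{OPT}_K=\mathrm{OPT}$ on pinned instances, and $\mathrm{LP}_K=\mathrm{LP}$ on those with one block.
2. If pinned instances are hard, so are ordinary ones.
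3. For each label $c\in K$, some nonnegative combination $g_c$ of $\mathcal F^*$ satisfies $g_c\cdot c>g_c\cdot a$ for every other label $a\in K$.

*Proof.* By minimality, each $c\in K$ has a blocked instance all of whose optimal $K$-configurations use $c$. Let $I_*$ be the disjoint union of these instances, and let $\Omega$ be its set of optimal $K$-configurations. Every member of $\Omega$ uses every element of $K$.

For part 3, choose a member of $\Omega$ with the fewest labels $c$, and a vertex $u$ labelled $c$. Orient the edges at $u$ away from it and put $g_c=f_u+\sum_{e=(u,v)}T_eb_v$. Changing $b_u$ to another label in $K$ must strictly lower the value, which is the claim.

Next, an *attachment* is a blocked instance $J$ on new blocks, together with couplings from its vertices to those of $I_*$. For $\omega\in\Omega$, let $V_\omega(J)$ be its best contribution over $K$-configurations when $I_*$ is held in $\omega$. Choose an attachment $J_0$ for which the set $\Omega_0\subseteq\Omega$ of maximizers of $V_\omega(J_0)$ is as small as possible. Then $V_\omega(J)$ is constant on $\Omega_0$ for every $J$. Otherwise, adding a small multiple of $J$ to $J_0$, on separate vertices, would shrink $\Omega_0$.

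Fix $\omega_*\in\Omega_0$. Turn a pinned instance $J$ into an attachment by replacing each field $Tc$ with a coupling $T$ to a vertex whose Bloch vector in $\omega_*$ is $c$. Combine this attachment with $A_2|J|\cdot I_*$ and $A_1|J|\cdot J_0$, for constants $A_2\gg A_1\gg1$. Call the result $J'$. Every optimal $K$-configuration of $J'$ restricts to a member of $\Omega_0$, so

$$\mathrm{OPT}_K(J')=A_2|J|\,\mathrm{OPT}(I_*)+A_1|J|\,V_{\omega_*}(J_0)+\mathrm{OPT}_K(J).\tag{3}$$

Holding $I_*$ in $\omega_*$ shows that $\mathrm{OPT}(J')$ is at least the same expression with $\mathrm{OPT}(J)$ as the last term. Since $K$ is sufficient, $\mathrm{OPT}(J)=\mathrm{OPT}_K(J)$. Applying this to lifts gives $\mathrm{LP}=\mathrm{LP}_K$ by Lemma IV.3. This proves part 1. Part 2 follows from (3), the bound $|J'|=O(|J|)$, and Lemma IV.4. ∎

### B. Symmetry Breaking

*For the rest of Section IV, assume that the ordinary instances are not hard.*

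**Lemma IV.6.** Let $J$ be a pinned instance in which every $f\in\mathcal F^*$ has a positive coefficient at every vertex. Suppose its vertices are partitioned into classes such that, for each class $U$ and each $f\in\mathcal F^*$, the sum $\sum_{u\in U}f\cdot b_u$ is the same in all optimal $K$-configurations. Then any two optimal $K$-configurations satisfy

$$(b_u-b'_u)^\top T\,(b_v-b'_v)=0\tag{4}$$

for all $T\in\mathcal T$ and all vertices $u,v$, including $u=v$.

*Proof.* Suppose (4) fails for some $u,v,T$. For a family $b$ of vectors in the span of $K$, let $\xi(b)=(f\cdot b_w)_{w,\,f\in\mathcal F^*}$. Since $\mathcal F^*$ contains $Tc$ and $T^\top c$ for every $c\in K$, the formula

$$Q_{wv}(\xi(b),\xi(b'))=b_w^\top Tb'_v$$

gives a well-defined bilinear form for each vertex $w$.

Let $F$ be the convex hull of the points $\xi(b)$ of optimal $K$-configurations. The edge directions of a polytope span all differences of its points. So $F$ has edges $[\xi_1,\xi_1+d_1]$ and $[\xi_2,\xi_2+d_2]$ with $Q_{uv}(d_1,d_2)\ne0$. By hypothesis, the numbers $Q_{wv}(d_1,d_2)$ sum to zero as $w$ ranges over the class of $u$. Hence there are vertices $u^+,u^-$ with

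$$Q_{u^+v}(d_1,d_2)>0>Q_{u^-v}(d_1,d_2).$$

The field coefficients are positive, so they can be perturbed in any direction. A small rational perturbation exposing the first edge gives an instance $J_1$ whose optimal $K$-configurations have $\xi=\xi_1+sd_1$ with $s\in[0,1]$. Both endpoints occur. Define $J_2$ likewise from the second edge, with parameter $t$.

Now take an $n$-vertex graph of maximum degree three. Use a copy of $A\cdot J_1$ for each vertex $i$ and a copy of $A\cdot J_2$ for each edge $ij$, with different copies in different blocks. Couple $u^+$ in copy $i$ and $u^-$ in copy $j$ to $v$ in copy $ij$. With suitable positive multiples of $T$, these two couplings contribute $2(s_i-s_j)t_{ij}$ plus an affine function of $s_i,s_j,t_{ij}$.

Each parameter is an affine function of the vector $\xi$ of its copy. So changing the field coefficients of each copy by $O(1)$ makes the total added value equal to a known constant plus

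$$\sum_{ij}(s_i-s_j)(2t_{ij}-1).\tag{5}$$

The terms added at any one copy have total size $O(1)$. For a large constant $A$, all field coefficients therefore stay positive, and every optimal $K$-configuration restricts to an optimal one of $J_1$ or $J_2$ on each copy.

Expression (5) is affine in each variable. Its maximum is thus attained at values in $\{0,1\}$, and it equals the maximum cut. The instance has total weight $O(n)$. Theorem III.3 and Lemma IV.5 now show that ordinary instances are hard, a contradiction. ∎

**Corollary IV.7.** If $\gamma$ is an automorphism of a pinned instance, then some optimal $K$-configuration satisfies

$$(b_u-b_{\gamma^ju})^\top T\,(b_v-b_{\gamma^jv})=0\qquad\text{for all }u,v,j\text{ and all }T\in\mathcal T.$$

*Proof.* Increase all field coefficients by small rational amounts that are constant on orbits and otherwise generic. The new optimal $K$-configurations are optimal for the original instance, and by genericity they all have the same orbit sums. Apply Lemma IV.6 to one of them and its images under the powers of $\gamma$. ∎

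### C. Exactness of the Linear Program

A *gap instance* is a one-block pinned instance with $\mathrm{LP}>\mathrm{OPT}$. The *label mass* of a solution is $\sum_u\nu_u(D)$.

**Lemma IV.8.** If a gap instance exists, then there is one in which every optimal $K$-solution has label mass zero, and some optimal $K$-solution has $m_e=1/2$ on an odd cycle.

*Proof.* Take a gap instance $I$ with the fewest vertices. The gap survives small perturbations, so we may assume that all field coefficients are positive and generic. Then each quantity $\mathbb E[f\cdot b_u]$, for $f\in\mathcal F^*$, is the same in all optimal $K$-solutions.

Let $\lambda$ be any rational optimal $K$-solution. Realize it on a $k$-lift in which the copies of $e=(u,v)$ join $(u,i)$ to $(v,\pi_ei)$. Form the $k^2$-lift that joins $(u,i,j)$ to $(v,\pi_ei,\pi_ej)$. It has two optimal $K$-configurations: one gives $(u,i,j)$ the state of $(u,i)$, and the other gives it the state of $(u,j)$.

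Every optimal $K$-configuration of this lift projects to an optimal $K$-solution. So Lemma IV.6 applies, with the fibers as classes. It gives

$$(a-a')^\top T_e\,(c-c')=0$$

whenever $\lambda$ uses the Bloch vectors $a,a'$ at $u$ and $c,c'$ at $v$. On these supports, $a^\top T_ec$ is therefore a function of $a$ plus a function of $c$.

Let $\Pi$ be the polytope of families $\nu$ that satisfy $\nu_u(e)=\nu_v(e)$ and have supports contained in those of $\lambda$. For solutions with $\nu\in\Pi$, we have just shown that the value is a linear function of $\nu$ alone. Hence the marginals of $\lambda$ are a convex combination of extreme points of $\Pi$, each of which extends to an optimal $K$-solution.

At an extreme point of $\Pi$, each vertex uses at most one label. Moreover, $m$ is an extreme fractional matching, since label masses could absorb any small two-sided perturbation of $m$ within that polytope. By Theorem III.2, each vertex then has either no label mass or a single label with probability one.

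Suppose a vertex $u$ has label $a$ with probability one. Delete $u$ and replace its couplings by the fields that $a$ produces on its neighbors. After restoring the constant $f_u\cdot a$, the new instance has no smaller LP and no larger OPT. It is a smaller gap instance, contrary to the choice of $I$.

So every rational optimal $K$-solution has label mass zero, and hence so does every optimal $K$-solution. The extreme points above must contain odd cycles, since otherwise they would be configurations of value $\mathrm{LP}(I)$. ∎

**Lemma IV.9.** There is no gap instance.

*Proof.* Otherwise take $I$, an optimal $K$-solution $\lambda$, and an odd cycle $C$ from Lemma IV.8. In particular $0\in K$. Let $C_0$ be the instance consisting of this cycle and its couplings, with no chords and no fields. Its only solution of label mass zero has $m\equiv1/2$ and value $B=\frac12\sum_{e\in C}\beta_e$.

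*Step 1: every $K$-solution $\kappa$ of $C_0$ with positive label mass has value below $B$.*

Let $\kappa^+=\kappa$, and let $\kappa^-$ be $\kappa$ with all labels negated. Define solutions $\lambda^\pm$ of $I$ by averaging $\lambda$ with $\kappa^\pm$ on the vertices and edges of $C$, keeping the other vertex distributions.

An edge with an end outside $C$ contributes no term $b_u^\top T_eb_v$, because that end has Bloch vector zero. Each end of a chord carries a label with probability at most $1/2$. We choose the joint distribution on the chord so that the two ends never both do. Therefore

$$\mathrm{value}(\lambda^\pm)=\mathrm{LP}(I)+\tfrac12(\mathrm{value}(\kappa)-B)\pm\tfrac12\sum_{u\in C}\mathbb E_\kappa[f_u\cdot b_u].$$

Both values are at most $\mathrm{LP}(I)$. If $\mathrm{value}(\kappa)\ge B$, both must equal it. Then $\lambda^+$ is an optimal $K$-solution with positive label mass, which Lemma IV.8 excludes.

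Checking the finitely many extreme $K$-solutions of $C_0$ now gives an $\eta>0$ such that every $K$-solution of label mass $\rho$ has value at most $B-\eta\rho$.

*Step 2: long odd lifts have few uncovered vertices.*

For odd $k$, let $C_k$ be the connected $k$-lift of $C_0$, which is an odd cycle. By Lemma IV.3, a $K$-configuration of $C_k$ with $r$ uncovered vertices has value at most $kB-\eta r$.

Since $C$ is odd, there are numbers $\tau_u$ with $\tau_u+\tau_v=\beta_e$ on each of its edges. They sum to $B$. Give each copy of $u$ the number $\tau_u$. Every matching $M$ of $C_k$ then satisfies

$$\sum_{e\in M}\beta_e=kB-\sum_{u\text{ uncovered}}\tau_u.\tag{6}$$

Leaving only one copy of $u$ uncovered gives value $kB-\tau_u$. Thus $\tau:=\min_u\tau_u\ge\eta>0$, and optimal $K$-configurations have $1\le r\le\tau/\eta$. Fix an odd $k>2\tau/\eta$.

*Step 3: the uncovered vertices break the symmetry.*

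Since $B>0$, some $T\in\mathcal T$ is nonzero. Two one-vertex blocks coupled by $T$ have a positive optimum. By sufficiency, there are labels $c,c'\in K$ with $c^\top Tc'>0$.

Take two disjoint copies of $C_k$ as separate blocks. Put the field $\epsilon g_c$ on every vertex of the first and $\epsilon g_{c'}$ on every vertex of the second. Choose $\epsilon>0$ small enough that optimal $K$-configurations remain optimal without these fields. Let $\gamma$ rotate both cycles by $|C|$ steps, and take the configuration given by Corollary IV.7.

For any vertices $u,v$, our choice of $k$ gives a $j$ for which both $\gamma^ju$ and $\gamma^jv$ are covered. Hence

$$b_u^\top T'b_v=0\qquad\text{for all }u,v\text{ and all }T'\in\mathcal T.\tag{7}$$

Without the fields, the value of each cycle is therefore given by (6). Optimality forces exactly one uncovered vertex in each cycle. Its neighbors have Bloch vector zero, so its label is decided by its field. The two labels are thus $c$ and $c'$, which contradicts (7). ∎

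*Proof of Theorem IV.2.* If alternative 2 fails, Lemma IV.9 gives $\mathrm{LP}=\mathrm{OPT}$ on all one-block pinned instances, including the ordinary ones. Appendix A uses this to recover an optimal state. ∎

## V. Heisenberg Hamiltonians

We now apply the dichotomy to diagonal couplings.

**Theorem V.1.** The Hamiltonians

$$H=-\sum_{e=(u,v)}(a_eZ_uZ_v+a'_eX_uX_v)-\sum_u(r_uZ_u+r'_uX_u+r''_uY_u),$$

with $a_e,a'_e,r_u,r'_u\ge0$ and arbitrary $r''_u$, are tractable.

The result of [3] is the case $a'=r=r''=0$. The larger family lies outside the perfect graph regime, since $Y_u,\ Z_uZ_v,\ X_v,\ Z_v,\ X_uX_v$ induce a five-cycle in the anticommutation graph. Entanglement can also be necessary: on one edge without fields, a Bell pair has value $a_e+a_e'$, while product states reach only $\max(a_e,a'_e)$.

**Theorem V.2.** Fix rationals $J_x,J_y,J_z$, and consider

$$H=-\sum_{e=(u,v)}w_e\,(J_xX_uX_v+J_yY_uY_v+J_zZ_uZ_v)-\sum_uh_uX_u,\qquad w_e,h_u\ge0 .$$

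1. Without fields, the model is tractable if, after some permutation of the axes,
$$J_z\ge\max(|J_x|,|J_y|,|J_x-J_y|).$$
Otherwise it is hard.

2. With fields, the model is tractable if, after possibly exchanging $J_y$ and $J_z$, one of the following holds. Otherwise it is hard.
   - (a) $J_x\ge\max(|J_y|,|J_z|,|J_y-J_z|)$.
   - (b) $J_z\ge\max(J_x,J_y)$ and $0\le J_y\le2J_x$.
   - (c) $J_x=0$ and $J_z\ge|J_y|$.
   - (d) $J_x=J_y$ and $J_z\ge|J_x|$.

For example, the field-free XXZ model with $J_x=J_y=1$ is tractable for $J_z\ge0$ and hard for $J_z<0$. Case (c) includes the ferromagnetic XY model in a transverse field.

Both theorems use the following lemma, which is proved in Appendix B.

**Lemma V.3.** Consider choosing a matching $M$ and giving each uncovered vertex color 1, 2 or 3. A vertex earns $r_u$, $r'_u$ or $r''_u$ according to its color. An edge earns $a_e$ if both ends have color 1, $a'_e$ if both have color 2, and $\beta_e$ if it lies in $M$. If $a_e,a'_e,r_u,r'_u\ge0$ and $\beta_e\le a_e+a'_e$, an optimal choice can be found in polynomial time.

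*Proof of Theorem V.1.* Replacing every $-\hat z$ by $\hat z$ and every $-\hat x$ by $\hat x$ does not lower (2). Neither does giving each label $\pm\hat y$ the sign of $r''_u$. Also $\beta_e=a_e+a'_e$ by (1). Apply Lemma V.3 with colors $\hat z,\hat x,\pm\hat y$ and third reward $|r''_u|$. ∎

*Proof of Theorem V.2.*

*Tractable cases.* In (a), all labels may be replaced by $\hat x$ without lowering (2). In (b)–(d), the labels $\pm\hat y$ and $-\hat z$ may all be replaced by $\hat z$. In (b) and (c), $-\hat x$ may also be replaced by $\hat x$. Now apply Lemma V.3 with the following data.

| Case | Labels for colors 1, 2, 3 | $(a_e,a'_e)/w_e$ | $(r_u,r'_u,r''_u)$ |
|---|---|---|---|
| (a) | $\hat x,\hat x,\hat x$ | $(J_x,J_x)$ | $(h_u,h_u,0)$ |
| (b) | $\hat z,\hat x,\hat z$ | $(J_z,J_x)$ | $(0,h_u,0)$ |
| (c) | $\hat z,\hat z,\hat x$ | $(J_z,J_z)$ | $(0,0,h_u)$ |

In each row, (1) gives $\beta_e\le a_e+a'_e$. Every coloring yields a configuration of at least the same value, and every configuration with the reduced labels comes from a coloring of equal value. So the optima agree. Case (a) also gives the tractable half of part 1.

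In (d) we have $\beta_e=w_eJ_z$, so each Bell pair may be replaced by two labels $\hat z$. Encode $\hat x,\hat z,-\hat x$ as $s_u=1,0,-1$. The value becomes

$$\sum_uh_us_u+\sum_ew_e\Big(J_z-\tfrac{J_z-J_x}{2}|s_u+s_v|-\tfrac{J_z+J_x}{2}|s_u-s_v|\Big).$$

This function is concave, so a linear program maximizes it over $s_u\in[-1,1]$. Use the standard rounding for bisubmodular functions: replace $s_u$ by $\mathrm{sign}(s_u)\mathbf 1[|s_u|>\theta]$, with one uniform $\theta\in[0,1)$. This map is odd and monotone, so it preserves $s_u$ and $|s_u\pm s_v|$ in expectation. The best of the linearly many outcomes is optimal.

*Hard cases without fields.* Let $J_*=\max(|J_x|,|J_y|,|J_z|)$, and let $\beta$ be the Bell value of a unit edge. On a triangle of unit edges, OPT is the larger of $\beta$ and the best value with $M=\emptyset$. The latter is at most $3J_*$, with equality only if some coupling equals $+J_*$.

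The solution $m\equiv1/2$ gives $\mathrm{LP}\ge3\beta/2$. Labelling the six-cycle lift along an axis of largest absolute coupling, with alternating signs if needed, gives $\mathrm{LP}\ge3J_*$. So there is a gap if $\beta>2J_*$. There is also a gap if $\beta\le2J_*$ and no coupling equals $+J_*$. By (1), these cases cover every failure of the condition in part 1, and Theorem IV.2 gives hardness.

*Hard cases with fields.* Suppose none of (a)–(d) holds. We may assume the condition of part 1, since otherwise the model is already hard. After scaling, and exchanging $J_y,J_z$ if needed, the couplings are $(p,q,1)$ with $|p|,|q|\le1$. Put $\Delta=|p-q|\le 1$, so that $\beta=1+\Delta$.

Failure of (a), (c) and (d) gives $p<1$, $p\ne0$ and $\Delta>0$. If $p>0$, failure of (b) gives $\Delta>p$. For each sign of $p$ we use a star with unit edges and no field at its center.

If $p>0$, take two leaves, each with field $1-p$. When $M=\emptyset$, each leaf and its edge earn at most $1$. Matching one edge earns $\beta+1-p>2$. So every optimum has one covered leaf and one leaf labelled $\hat x$.

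If $p<0$, take four leaves, and give two of them field $1$. Join each of the other two, with weight $1/|p|$, to its own extra vertex, which a large field forces to $\hat x$. These two leaves then feel field $-1$. Ignore the constant earned by the extra vertices. When $M=\emptyset$, the value is at most $4$:

- If the center has label $\pm\hat x$, the leaves earn at most $2(1+|p|)+2(1-|p|)$.
- Otherwise, each leaf earns at most $1$.

Matching one edge of the star earns $\beta+3>4$. So every optimum has one covered leaf, whose twin has label $\pm\hat x$.

In both stars, let $\gamma$ exchange twin leaves, together with any extra vertices. Every optimum has a leaf $u$ with $b_u-b_{\gamma u}=\pm\hat x$, and $\hat x^\top T\hat x=p\ne0$. If the model were not hard, this would contradict Corollary IV.7. ∎

## VI. Further Research

### A. Fields Tied to Couplings

Lemma IV.9 removes the fields from a cycle while keeping its couplings. This is why their strengths must be independent. Without that assumption, a gap need not imply hardness.

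For example, let $H=-\sum_ew_eP_e$ with

$$P=2(XY+YX+ZZ)+(Y-X)\otimes I+I\otimes(Y-X).$$

An edge with two labels earns at most $2w_e$, and an edge with one label earns at most $w_e$. Using $\hat y$ as the only label attains both bounds. Since a Bell pair earns $6w_e$, the problem reduces to maximum weight matching. Yet a unit triangle has $\mathrm{OPT}=8$ and $\mathrm{LP}\ge9$. We leave the classification of such tied interactions open.

### B. Recognizing the Tractable Side

Theorem IV.2 does not bound the size of a smallest gap instance. Such a bound would give a finite test for every interaction set, as Theorem V.2 does for the XYZ model.

## VII. Conclusion

For two-local qubit models with independently weighted couplings and fields, one linear program finds the optimal Clifford initial state unless the model is NP-hard even to approximate. The Ising theorem of [3] is one tractable case. For Heisenberg couplings, Theorem V.2 gives the full boundary, with and without a transverse field.

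## Appendix A. Recovering an Optimal State

Run the following procedure for each set $K'\subseteq D\cup\{0\}$ that contains a label. Pick a remaining vertex, and try each of its states whose Bloch vector lies in $K'$.

- For a label, collect its field value, delete the vertex, and turn its couplings into fields on its neighbors.
- For an edge $e$, collect $\beta_e$ and delete both ends.

Keep the choice that maximizes the amount collected plus the LP value of the remainder. Repeat until no vertex remains.

When $K'=K$, every remainder is pinned, so its LP value equals $\mathrm{OPT}_K$ by Lemmas IV.5 and IV.9. Each step then preserves optimality. The best configuration from the fewer than $2^7$ runs is therefore optimal, and the algorithm does not need to know $K$.

## Appendix B. Proof of Lemma V.3

Take nonnegative variables with $s_u+t_u+n_u+\sum_{e\ni u}m_e=1$, and maximize

$$\sum_u(r_us_u+r'_ut_u+r''_un_u)+\sum_e\big(a_e\min(s_u,s_v)+a'_e\min(t_u,t_v)+\beta_em_e\big).$$

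This relaxation can be written as a linear program. Among its optima, compute one that minimizes $\sum_em_e$. Call a step $u\to v$ in the support of $m$ *uphill* if $s_v>s_u$ or $t_v>t_u$.

The support has no cycle. Otherwise, lower $m$ by a small $\epsilon$ along the cycle and raise both $s$ and $t$ by $\epsilon$ at its vertices. Each cycle edge gains $(a_e+a'_e-\beta_e)\epsilon\ge0$, no other term falls, and $\sum m_e$ decreases.

The support also has no path $v_0,\dots,v_k$, with $k\ge1$, in which both $v_1\to v_0$ and $v_{k-1}\to v_k$ are uphill. On such a path, make the same change on the edges and interior vertices. At $v_0$, raise $t$ by $\epsilon$ if $s_{v_0}>s_{v_1}$, and raise $s$ otherwise. Treat $v_k$ symmetrically. Both minima then rise by $\epsilon$ on every path edge, including when $k=1$, which gives the same contradiction.

Consider one tree of the support. To each uphill step $u\to v$, associate the subtree that contains $v$ after that edge is deleted. Two disjoint such subtrees would give a forbidden path, so these subtrees intersect pairwise. By the Helly property of subtrees, they have a common vertex. Root the tree there, or anywhere if it has no uphill step. No step from a parent to a child is then uphill. Hence the interval $N_u=[s_u,1-t_u)$ of a parent is contained in that of each child.

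Working down from the root, partition each $N_u$ into a piece of measure $m_e$ for each incident edge and a piece of measure $n_u$. The piece already chosen for the parent edge lies inside $N_u$, so both ends of every edge can use the same piece. Choosing the pieces from left to right creates only linearly many cut points.

For $\theta\in[0,1)$, give $u$ color 1 if $\theta<s_u$ and color 2 if $\theta\ge1-t_u$. Otherwise, match it or give it color 3, according to the piece containing $\theta$. Every $\theta$ gives a valid choice, and the average earnings equal the optimum of the relaxation. The best of the linearly many outcomes is optimal. ∎
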